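\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate,mathrsfs,hyperref}

\newtheorem*{main*}{Theorem}
\newtheorem*{mcorol*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\id}{id}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sW}{\mathscr{W}}
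\newcommand{\sL}{\mathscr{L}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bR}{\bar{R}}

\begin{document}

\title[Uniqueness of determinantal representations]{On the uniqueness of the matrix of a variety defined by maximal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, a normal projective variety of positive dimension and codimension at least two, cut out in the expected codimension by the maximal minors of a homogeneous matrix, determines that matrix. In every characteristic, the map from matrices modulo equivalence to the Hilbert scheme is birational onto its image when the general degeneracy locus is such a variety.
\end{abstract}

\maketitle

\section{Introduction}

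Let $X\subset\p^n$ be a subscheme of codimension $c$. A \emph{determinantal representation} of $X$ is a homogeneous matrix, with $c-1$ more columns than rows, whose maximal minors define $X$. Two representations are \emph{equivalent} if they differ by changes of bases, a shift of the grading, and the addition or removal of identity blocks. Hypersurfaces often have many inequivalent representations. For $c=2$ there is at most one, by the Hilbert--Burch theorem, which underlies Ellingsrud's description of the Hilbert scheme in that case \cite{El}.

For $c\ge3$, families of determinantal schemes have mostly been studied infinitesimally. In positive dimension, the conjectures of Kleppe and Mir\'o-Roig \cite{KM11} on these families were proved by Faenzi and Fania \cite{FF} and by Kleppe \cite{K14}; see \cite{K18,KM23} for later developments. Here we address the global question of whether $X$ determines its matrix.

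\medskip

We use the setting of \cite{FF}. Let $R=\kk[x_0,\dots,x_n]$. Fix integers $\alpha_1\le\dots\le\alpha_a$ and $\beta_1\le\dots\le\beta_b$, and put $c=a-b+1$ and
\begin{gather*}
A=\bigoplus_{j=1}^aR(-\alpha_j),\qquad B=\bigoplus_{i=1}^bR(-\beta_i),\\
\bW=\Hom_R(A,B)_0,\qquad \G=\Aut(A)\times\Aut(B).
\end{gather*}
The maximal minors of $\phi\in\bW$ define a subscheme $X_\phi\subset\p^n$. On the open subset of $\bW$ where $X_\phi$ has codimension $c$, we have a $\G$-invariant morphism $\tilde F:\phi\mapsto[X_\phi]$ to the Hilbert scheme. It induces a rational map
\[
F:\sY\dashrightarrow\Hilb(\p^n),
\]
where $\sY$ is the geometric quotient of a dense open subset of $\bW$ by $\G$.

\begin{main*}
Assume $c\ge2$ and $n-c\ge1$. Let $\phi\in\bW$ be such that $X=X_\phi$ has codimension $c$.
\begin{enumerate}[i)]
\item\label{main-i} Suppose $\ch\kk=0$ or $\ch\kk>\binom{b+c}{c+1}$. If $X$ is Gorenstein in codimension $1$, for instance normal, then every determinantal representation of $X$, of any size and degrees, is equivalent to $\phi$.
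\item\label{main-ii} The same conclusion holds in every characteristic if $X$ is normal and, in addition, either all $\alpha_j-\beta_i$ are equal, or $\dim X\ge2$ and $X$ is Gorenstein in codimension $2$.
\item\label{main-iii} In every characteristic, if $X_\phi$ is normal for general $\phi$, then $F$ is birational onto its image.
\end{enumerate}
In cases \eqref{main-i} and \eqref{main-ii}, the scheme $\tilde F^{-1}([X])$ is the reduced orbit $\G\cdot\phi$.
\end{main*}

The closest earlier result is the main theorem of \cite{FF}, which assumes
\begin{equation}\label{numerical}
\alpha_i\ge\beta_{i+1}\ \text{ for all } i<b,\qquad \alpha_i>\beta_i\ \text{ for some } i\le b.
\end{equation}
It states that the general $X_\phi$ has codimension $c$ and is smooth in codimension $2$, that $F$ is generically finite for $n-c\ge1$, and that $F$ dominates a component of the Hilbert scheme for $n-c\ge2$. Birationality is obtained there when $n-c\ge2$ and $\alpha_1>\beta_b$. To our knowledge, this was the best available statement on uniqueness.

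Part \eqref{main-iii} removes the hypothesis $\alpha_1>\beta_b$ and includes curves. Part \eqref{main-i} also removes genericity and all conditions on the degrees. The Gorenstein hypothesis cannot be lowered to codimension $0$: for all $b\ge2$, $c\ge3$ and in every dimension, there are reduced schemes with infinitely many inequivalent representations (Example \ref{star}).

\begin{mcorol*}
Let $c\ge2$.
\begin{enumerate}[i)]
\item Assume \eqref{numerical}. Then $F$ is birational onto its image if $n-c\ge1$, and onto a component of $\Hilb(\p^n)$ if $n-c\ge2$.
\item Assume $n-c\ge2$. The set of $\phi\in\bW$ such that $X_\phi$ is normal of codimension $c$ and Gorenstein in codimension $2$ has a geometric quotient by $\G$, and $\tilde F$ identifies this quotient with a smooth open subscheme of $\Hilb(\p^n)$. In characteristic zero, normality can be omitted.
\end{enumerate}
\end{mcorol*}

As observed in \cite{FF}, the cokernels of two representations differ by a $(c-1)$-torsion divisor class. This class is shown to vanish there by a Lefschetz theorem, which is not available for curves. We work instead at the vertex of the cone over $X$. Two representations give two Veronese varieties in the same projective space, and we prove that these coincide by computing the trace of an operator that exchanges the two matrices. The argument applies to local rings as well (Theorem \ref{local}).

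We do not know whether the restriction on the characteristic in \eqref{main-i} is necessary, and we do not treat general schemes of dimension zero.

\subsection{Structure of the paper}
Section \ref{basic} collects the facts we need on Eagon--Northcott complexes. The local uniqueness theorem is proved in Section \ref{sec-local}. Section \ref{normal} deals with first order deformations. In Section \ref{fibres} we give the arguments valid in every characteristic and deduce the main result.

\subsection{Notations and conventions}
The field $\kk$ is algebraically closed. In Sections \ref{basic} and \ref{sec-local}, $R$ may also be a Cohen--Macaulay Noetherian local ring with residue field $\kk$. The maximal ideal, or the irrelevant ideal in the graded case, is $\fm$, and $E_{\kk}=E/\fm E$. The unit ideal has infinite height. We abbreviate maximal Cohen--Macaulay to MCM, and $\Gamma_J(E)$ is the submodule of elements killed by a power of an ideal $J$. Throughout,
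\[
r=c-1\ge1,\qquad s_j(b)=\dim S^j\kk^b=\binom{b+j-1}{j},\qquad \ell=\sum_j\alpha_j-\sum_i\beta_i.
\]
Objects attached to a second matrix $\phi'$ carry a prime.

\section{Basic constructions}\label{basic}

\subsection{Symmetric powers of the cokernel}
Let $\phi:A\to B$ be a map of free $R$-modules of ranks $b+r$ and $b$. Let $I$ and $J$ be its ideals of minors of orders $b$ and $b-1$. Put $C=\cok\phi$ and $\bR=R/I$, with the convention $S^0C=\bR$. We always assume $\hgt I=c$.

We call $\phi$ \emph{minimal} if its entries lie in $\fm$. Every $\phi$ is the direct sum of a minimal map and an isomorphism. Removing the latter does not change $I$, $J$, $C$ or $\ell$.

Let $K=K(\phi)=\bigwedge A\otimes\Sym B$ be the Koszul algebra of $\phi$. It is the direct sum of the complexes $K^j$, with terms
\[
K^j_i=\textstyle\bigwedge^iA\otimes S^{j-i}B,\qquad 0\le i\le j.
\]
Thus $K^1=[A\to B]$ and $\HH_0(K^j)=S^jC$ for $j\ge1$. The following facts hold over any Noetherian ring when $I$ has grade $c$; see \cite[Theorem 2.16]{BV} or \cite[Section A2.6]{Ei}.
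\begin{enumerate}[(E1)]
\item For $0\le j\le c$, the module $S^jC$ is killed by $I$ and has a free resolution of length $c$. In our setting it is therefore MCM over $\bR$. For $j=c$ the resolution is $K^c$. In the graded case, the twists in these resolutions depend only on $A$ and $B$.
\item The dual of $K^r$ is a free resolution of the ideal $I$, namely the Eagon--Northcott complex. Hence $\Ext^c_R(\bR,R)\cong S^rC$. In the graded case the resolution is $(K^r)^*(-\ell)$, and $\Ext^c_R(\bR,R)\cong S^rC(\ell)$.
\end{enumerate}

A prime $\fp$ contains $J$ if and only if $C_\fp$ needs at least two generators, and this is equivalent to the same condition on $S^rC_\fp$. So, for $R$ regular, $V(J)$ is the non-Gorenstein locus of $\bR$. In particular, if $\dim X_\phi\ge e$, then $X_\phi$ is Gorenstein in codimension $e$ if and only if $\hgt J\ge c+e+1$.

On $U=\Spec\bR\setminus V(J)$ the module $C$ is invertible. Suppose $\hgt J\ge c+2$. Then an MCM $\bR$-module, or a module of homomorphisms from a finite module into one, equals its module of sections over $U$. Multiplication therefore gives isomorphisms
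\begin{equation}\label{hom}
S^iC\cong\Hom(S^jC,S^{i+j}C),\qquad i,j\ge0,\quad i+j\le c.
\end{equation}

\subsection{Two matrices with the same minors}
Let $\phi':A'\to B'$ be a second map, of ranks $b'+r$ and $b'$, with $I'=I$. In the graded case with $n\ge c$, the ideals are saturated by (E1), so this amounts to $X_{\phi'}=X_\phi$.

\begin{lem}\label{compare}
Suppose $\phi$ and $\phi'$ are minimal. In the graded case, shift degrees so that $\beta_1=\beta'_1=0$. Then there is an isomorphism of complexes
\[
g:K^r\to K'^r,
\]
and $b=b'$, $V(J)=V(J')$. In the graded case, $g$ has degree zero, $A\cong A'$ and $B\cong B'$.
\end{lem}

\begin{proof}
The map $g$ exists by (E2) and the uniqueness of minimal resolutions. It induces $S^rC\cong S^rC'$. Counting generators at each prime gives $b=b'$ and $V(J)=V(J')$.

In the graded case both $S^rB$ and $S^rB'$ start in degree zero, so $g$ has degree zero, and $b_0=\dim B_0$ equals $\dim B'_0$. For $t>0$, the number of generators of $S^rB$ in degree $t$ is $s_{r-1}(b_0)$ times that of $B$, plus a quantity depending only on the generators of $B$ of lower degree. By induction $B\cong B'$. Then $K^r_1\cong K'^r_1$ gives $A\cong A'$.
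\end{proof}

We also write $g$ for the induced maps $S^rC\to S^rC'$ and $S^rB_{\kk}\to S^rB'_{\kk}$.

\begin{lem}\label{transitive}
Suppose $\hgt J\ge c+2$. If the $\fm$-adic completions of $C$ and $C'$ are isomorphic, then $\phi$ and $\phi'$ are equivalent. If moreover $\phi,\phi'\in\bW$, then $\phi'\in\G\cdot\phi$.
\end{lem}

\begin{proof}
By \eqref{hom} we have $\End(C)=\bR$. So the completion of $\Hom(C,C')$ is cyclic, and each of its generators is an isomorphism. Hence $\Hom(C,C')$ is generated by an isomorphism, which we can take to be homogeneous in the graded case.

The minimal part of $\phi$ is a minimal presentation of $C$, since a redundant column would force $\hgt I\le c-1$. The same holds for $\phi'$, so the two minimal parts are isomorphic up to a shift. A shift by $t$ changes $\ell$ by $\pm rt$. If $\phi,\phi'\in\bW$, the shift is therefore zero, and the remaining identity blocks have the same degrees.
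\end{proof}

\begin{eg}\label{star}
Let $b\ge2$, $c\ge3$ and $n\ge c$. Take linear forms $l_1,\dots,l_a$, any $c+1$ of which are independent, and vectors $v_1,\dots,v_a\in\kk^b$, any $b$ of which are independent. Let $\phi_v$ have columns $l_jv_j$. Its maximal minors are, up to nonzero scalars, the squarefree products of $b$ of the $l_j$. So $X=X_{\phi_v}$ does not depend on $v$. It is the union of the linear spaces on which $c$ of the $l_j$ vanish. It is Cohen--Macaulay and generically reduced, hence reduced.

At a general point of a component of $X$, the image of $\phi_v$ is the hyperplane of $\kk^b$ spanned by the $b-1$ vectors $v_j$ with $l_j\ne0$. These hyperplanes determine the lines $\kk v_j$. So $\phi_v$ and $\phi_{v'}$ can be equivalent only if $v$ and $v'$ give projectively equivalent ordered configurations in $\p^{b-1}$. Such configurations depend on $(b-1)(c-2)>0$ moduli.

For $b=2$ and $n=c$ this is Kleppe's example \cite[Example 3.3]{K11}. Another failure of uniqueness in dimension zero, going back to Coble, is given by the ten nodes of a quartic symmetroid; see \cite[Section 3]{EHP}.
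\end{eg}

\section{Matrices over a local ring}\label{sec-local}

\begin{thm}\label{local}
Let $R$ be a Cohen--Macaulay local ring with residue field $\kk$. Let $\phi$ and $\phi'$ be matrices of sizes $b\times(b+c-1)$ and $b'\times(b'+c-1)$ with the same ideal of maximal minors, of height $c\ge2$. Assume $\hgt J\ge c+2$, and $\ch\kk=0$ or $\ch\kk>\binom{b+c}{c+1}$. Then $\phi$ and $\phi'$ are equivalent.
\end{thm}

In particular, the matrix of a normal complex singularity of codimension at least $2$ defined by maximal minors is an invariant of the singularity. The proof compares an upper bound from linear algebra (Lemma \ref{veronese}) with a trace computation (Proposition \ref{count}).

\subsection{Two Veronese varieties}
Let $E,E'$ be $\kk$-vector spaces of dimension $b$, and let $g:S^rE\to S^rE'$ be a linear isomorphism. We use $g$ to regard both symmetric powers as one space $V$. Multiplication gives surjections
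\[
E'\otimes S^cE\longleftarrow E\otimes E'\otimes V\longrightarrow E\otimes S^cE'.
\]
Let $\Pi(g)$ be the quotient of $E\otimes E'\otimes V$ by the sum of their kernels.

\begin{lem}\label{veronese}
In every characteristic, $\dim\Pi(g)\le s_{c+1}(b)$. If equality holds, then $g=S^rh$ for an isomorphism $h:E\to E'$.
\end{lem}

\begin{proof}
We filter $\Pi(g)$ as in Cartan's test for involutivity. Choose a basis $y'_1,\dots,y'_b$ of $E'$. For $0\le k\le b$, let $\Pi_k$ be the image of $E\otimes\langle y'_1,\dots,y'_k\rangle\otimes V$ in $\Pi(g)$, and put
\[
V_k=\langle y'_1,\dots,y'_k\rangle\cdot S^{r-1}E'\subset V.
\]
For $y\in E$, $w\in S^{r-1}E'$ and $i\le k$, we have in $\Pi(g)$
\[
y\otimes y'_{k+1}\otimes y'_iw=y\otimes y'_i\otimes y'_{k+1}w\in\Pi_k.
\]
Hence $\Pi_{k+1}/\Pi_k$ is a quotient of $S^cE/(E\cdot V_k)$.

The subspace $V_k$ has codimension $s_r(b-k)$ in $S^rE$. By Macaulay's theorem \cite[Theorem 4.2.10]{BH}, a subspace of codimension $s_r(e)$ in $S^rE$ generates a subspace of codimension at most $s_{r+1}(e)$ in $S^{r+1}E$. Therefore
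\[
\dim\Pi(g)\le\sum_{k=0}^{b-1}s_c(b-k)=s_{c+1}(b).
\]

Suppose equality holds. Then, for every choice of basis, the hyperplane $V_{b-1}=\ker\lambda$, with $\lambda\in V^*$, satisfies $E\cdot V_{b-1}\ne S^cE$. Let $f$ be a nonzero functional on $S^cE$ vanishing on $E\cdot V_{b-1}$. There is a nonzero $\gamma\in E^*$ such that $f(yu)=\gamma(y)\lambda(u)$ for all $y\in E$ and $u\in V$. Choose $z\in E$ with $\gamma(z)=1$. For $y\in\ker\gamma$ and $w\in S^{r-1}E$ we get
\[
\lambda(yw)=f(zyw)=\gamma(y)\lambda(zw)=0.
\]
So $\lambda$ is proportional to evaluation at $\gamma$.

As the basis varies, $V_{b-1}$ runs through all points of the Veronese variety $\p(E')\subset\p(V)$. We have shown that this variety lies in the Veronese variety $\p(E)\subset\p(V)$, so the two are equal. An isomorphism of projective spaces is linear, and the Veronese variety spans $\p(V)$. Hence $g$ is a scalar multiple of some $S^rh$, and the scalar can be absorbed into $h$.
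\end{proof}

\subsection{The exchange operator}
In this subsection $R$ is complete, and $\phi,\phi'$ are minimal and satisfy the hypotheses of Theorem \ref{local}, with $b\ge2$. Since $\binom{b+c}{c+1}\ge c+2$, the integers $r$ and $c^2-1$ are nonzero in $\kk$. We fix $g$ as in Lemma \ref{compare}.

The algebra $K$ has a coproduct, the algebra map $K\to K\otimes K$ sending $x\in A\oplus B$ to $x\otimes1+1\otimes x$. The product and the coproduct have components
\[
m:K^1\otimes K^j\to K^{j+1},\qquad \Delta:K^{j+1}\to K^1\otimes K^j.
\]
These are morphisms of complexes, functorial in $K^1$. If $(y_i)$ is a basis of $B$, then $\Delta(u)=\sum_iy_i\otimes\partial u/\partial y_i$ for $u\in S^{j+1}B$.

Put $T=K'^1\otimes K^c$ and $T'=K^1\otimes K'^c$. Let $\tau$ be the exchange of two tensor factors, with the Koszul sign. Define $\sigma:T\to T'$ as the composition
\[
T\xrightarrow{1\otimes\Delta}K'^1\otimes K^1\otimes K^r
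\xrightarrow{\tau\otimes g}K^1\otimes K'^1\otimes K'^r
\xrightarrow{1\otimes m'}T'.
\]
Define $\sigma':T'\to T$ in the same way using $g^{-1}$, and put $\rho=\sigma'\sigma\in\End(T)$.

\begin{lem}\label{eigen}
Let $\fp$ be a prime not containing $J$. Then $\rho$ acts as $c^2$ on $\HH_0(T)_\fp$, and as the identity on $\HH_i(T)_\fp$ for $i>0$.
\end{lem}

\begin{proof}
If $\fp\not\supset I$, then $K^c_\fp$ is split exact by (E1), so $T_\fp$ is exact.

Let $\fp\supset I$ and localize at $\fp$. In suitable bases both $\phi$ and $\phi'$ become $f\oplus\id$, where $f:R_\fp^c\to R_\fp$ is a fixed regular sequence generating $I_\fp$. We have $K(f\oplus\id)=K(f)\otimes K(\id)$, and $K(\id)^j$ is split exact for $j>0$. So the inclusion of $K(f)^j$ in $K^j_\fp$ and the projection back are inverse homotopy equivalences. They commute with $m$ and $\Delta$. The same holds for $K'^j_\fp$.

Under these identifications, $g$ becomes a homotopy automorphism of $K(f)^r$. The dual of this complex resolves $I_\fp$, and $\End(I_\fp)=R_\fp$ because $I_\fp$ has grade at least $2$. Thus $g$ is homotopic to multiplication by a unit. This unit cancels in $\rho$. Hence $\rho$ is identified, up to homotopy, with $\sigma_0^2$, where
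\[
\sigma_0=(1\otimes m)(\tau\otimes1)(1\otimes\Delta)\in\End\bigl(K(f)^1\otimes K(f)^c\bigr).
\]

In homological degree zero this complex has one generator $y\otimes y^c$, and $\sigma_0$ multiplies it by $c$. This proves the first assertion. Since the coproduct is an algebra map, $1+\sigma_0$ equals the composition
\[
K(f)^1\otimes K(f)^c\xrightarrow{m}K(f)^{c+1}\xrightarrow{\Delta}K(f)^1\otimes K(f)^c.
\]
The middle complex is the ordinary Koszul complex of the regular sequence $f$, so it has no homology in positive degrees. Therefore $\sigma_0=-1$ on $\HH_i$ for $i>0$.
\end{proof}

\begin{prop}\label{count}
The map $g:S^rB_{\kk}\to S^rB'_{\kk}$ equals $S^rh$ for an isomorphism $h:B_{\kk}\to B'_{\kk}$.
\end{prop}

\begin{proof}
We use the following form of the acyclicity lemma of Peskine and Szpiro. Let $G$ be a complex of finite free modules in degrees $0,\dots,c+1$, whose homology in positive degrees is supported in $V(J)$. Then
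\begin{equation}\label{acyclic}
\HH_i(G)=0\ \text{ for } i>0,\qquad \Gamma_J(\HH_0(G))=0.
\end{equation}
Indeed, if $G$ is exact in degrees greater than $i$, then $G_i/dG_{i+1}$ has projective dimension at most $c+1$. As $J$ has grade at least $c+2$, this module has no $J$-torsion. It contains $\HH_i(G)$, so \eqref{acyclic} follows by descending induction.

\smallskip
\emph{Step 1: the eigenvalues of $\rho$ modulo $\fm$.}
Hensel's lemma, applied to the characteristic polynomial of $\rho$, gives a decomposition
\[
T=P\oplus Q\oplus Z
\]
into $\rho$-stable complexes of free modules. Here $\rho$ has only the eigenvalue $c^2$ on $P_{\kk}$, only the eigenvalue $1$ on $Q_{\kk}$, and neither of these on $Z_{\kk}$. The three complexes lie in degrees $0,\dots,c+1$, and their differentials vanish modulo $\fm$.

On $Z$, both $\rho-1$ and $\rho-c^2$ are invertible. By Lemma \ref{eigen}, all the homology of $Z$ is supported in $V(J)$. By \eqref{acyclic}, $Z$ is exact. Being minimal, it is zero.

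On $P$, the map $\rho-1$ is invertible. So \eqref{acyclic} applies to $P$ and gives $\Gamma_J(\HH_0(P))=0$. On $Q$, the map $\rho-c^2$ is invertible, so $\HH_0(Q)$ is supported in $V(J)$. It follows that $\HH_0(P)$ is the quotient of $\HH_0(T)=C'\otimes S^cC$ by its $J$-torsion.

\smallskip
\emph{Step 2: an upper bound.}
Identify $S^rC$ with $S^rC'$ through $g$. The two surjections
\[
C'\otimes S^cC\longleftarrow C\otimes C'\otimes S^rC\longrightarrow C\otimes S^cC'
\]
are isomorphisms outside $V(J)$. By Step 1, the surjection $C\otimes C'\otimes S^rC\to\HH_0(P)$ factors through both. Reducing modulo $\fm$, we see that $\HH_0(P)_{\kk}$ is a quotient of $\Pi(g)$. Let $\nu$ be the rank of $P_0$. As $P$ is minimal, Lemma \ref{veronese} gives
\begin{equation}\label{upper}
0\le\nu\le\dim\Pi(g)\le s_{c+1}(b).
\end{equation}

\smallskip
\emph{Step 3: the trace.}
Write $s_j=s_j(b)$ and $V=S^rB_{\kk}=S^rB'_{\kk}$. By Step 1, the trace of $\rho$ on $(T_0)_{\kk}=B'_{\kk}\otimes S^cB_{\kk}$ is
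\[
c^2\nu+(bs_c-\nu).
\]
On this space $\rho=m\Delta'm'\Delta$. So its trace is also that of $(\Delta m)(\Delta'm')$ on $B_{\kk}\otimes B'_{\kk}\otimes V$. With $e_{ji}$ and $e'_{lk}$ denoting matrix units, we have
\[
\Delta m=\sum_{i,j}e_{ji}\otimes1\otimes\partial_jy_i,\qquad
\Delta'm'=\sum_{k,l}1\otimes e'_{lk}\otimes\partial'_ly'_k,
\]
where $\partial_jy_i$ is the operator $u\mapsto\partial(y_iu)/\partial y_j$ on $V$. By Euler's formula, both $\sum_i\partial_iy_i$ and $\sum_k\partial'_ky'_k$ act on $V$ as the scalar $b+r$. Hence, whatever $g$ is, the trace equals
\[
\tr_V\Bigl(\sum_i\partial_iy_i\circ\sum_k\partial'_ky'_k\Bigr)=(b+r)^2s_r.
\]
Now $(b+r)s_r=cs_c$ and $(b+c)s_c=(c+1)s_{c+1}$. Comparing the two values of the trace, we obtain in $\kk$
\[
(c^2-1)\nu=\bigl(c(b+r)-b\bigr)s_c=(c-1)(b+c)s_c=(c^2-1)s_{c+1}.
\]
So $\nu=s_{c+1}$ in $\kk$. By \eqref{upper} and the assumption on the characteristic, this is an equality of integers. Thus $\dim\Pi(g)=s_{c+1}$, and Lemma \ref{veronese} concludes the proof.
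\end{proof}

\subsection{Proof of Theorem \ref{local}}
By Lemma \ref{transitive}, we may assume that $R$ is complete, and it suffices to prove $C\cong C'$. We may also assume that $\phi$ and $\phi'$ are minimal, as this does not increase $b$. If $b=1$, then $C\cong\bR\cong C'$. So let $b\ge2$, and consider
\[
Y=\Proj\Bigl(\Sym_{\bR}(C\oplus C')\big/\bigl(u-g(u):u\in S^rC\bigr)\Bigr).
\]
This scheme is projective over $\bR$. The group $\mu_r$ of $r$-th roots of unity of $\kk$ has order $r$ and lifts to $R$. It acts on $Y$ by scaling $C'$.

Over $U$, the modules $C$ and $C'$ are invertible. In local generators $y,y'$, the equation of $Y$ is $y^r=vy'^r$ for a unit $v$. So $Y|_U$ is the $\mu_r$-torsor of isomorphisms $C|_U\to C'|_U$ whose $r$-th power is $g$.

By Proposition \ref{count}, the closed fibre of $Y$ is, as a set, the union of the $r$ disjoint linear spaces
\[
\{y=\zeta h(y)\text{ for all }y\in B_{\kk}\}\subset\p(B_{\kk}\oplus B'_{\kk}),\qquad\zeta\in\mu_r.
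\]
By Stein factorization and Hensel's lemma, the connected components of a proper scheme over a complete local ring correspond bijectively to those of its closed fibre. Hence $Y$ has $r$ connected components, permuted simply transitively by $\mu_r$. Each of them restricts to a section of the torsor $Y|_U$. Thus $C|_U\cong C'|_U$. Taking sections over $U$ gives $C\cong C'$. \qed

\section{Normal module of a determinantal subvariety}\label{normal}

From now on $R=\kk[x_0,\dots,x_n]$, the characteristic is arbitrary, $n-c\ge1$ and $\hgt J\ge c+2$. Put $X=X_\phi$ and
\begin{align*}
N&=\Hom_R(I,\bR),\\
N_\phi&=\cok(B^*\otimes C\to A^*\otimes C)=\Hom(A,B)/\bigl(\End(B)\phi+\phi\End(A)\bigr).
\end{align*}
Since $\bR$ has depth at least $2$, the degree zero part $N_0$ is the tangent space of $\Hilb(\p^n)$ at $[X]$.

For $\theta\in\Hom(A,B)$, the maximal minors of $\phi+\epsilon\theta$, with $\epsilon^2=0$, define a flat deformation of $\bR$, because the Eagon--Northcott complex lifts. Differentiating the minors thus gives a graded $R$-linear map
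\[
\delta:N_\phi\to N.
\]
It is an isomorphism outside $V(J)$, where locally along $V(I)$ the map $\phi$ is a regular sequence plus an identity block. Removing an identity block from $\phi$ changes neither $N_\phi$ nor $\delta$. The differential of $\tilde F$ at $\phi$ is the composition $\bW\to(N_\phi)_0\to N_0$.

The first part of the next lemma is essentially contained in \cite{K14}; see also \cite[Section 3]{FF}. We give a proof because the second part depends on it.

\begin{lem}\label{depth}
\begin{enumerate}[i)]
\item The map $\delta$ is injective. It is bijective if $\hgt J\ge c+3$.
\item Suppose $\phi$ is minimal, $b\ge2$, $\beta_1=\beta_2$, and not all $\alpha_j-\beta_i$ equal $1$. Then no nonzero element of negative degree of $N/\delta(N_\phi)$ is killed by $\fm$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the kernel of the surjection $B\otimes S^{r-1}C\to S^rC$. It is MCM by (E1). By (E2), the canonical module of $\bR$ is $S^rC(\ell-n-1)$. So $\Hom(-,S^rC)$ is an exact duality on MCM modules. By \eqref{hom}, the MCM module $D=\Hom(Z,S^rC)$ is the cokernel of $\bR=\End(C)\to B^*\otimes C$. We obtain exact sequences
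\begin{equation}\label{seq}
0\to\bR\to B^*\otimes C\to D\to0,\qquad 0\to D\to A^*\otimes C\to N_\phi\to0.
\end{equation}
Hence $(N_\phi)_\fp$ has depth at least $\dim\bR_\fp-1$ for every prime $\fp\supset I$.

The kernel and cokernel of $\delta$ are supported in $V(J)$. Along $V(J)$, the module $N_\phi$ has depth at least $1$, so $\delta$ is injective. If $\hgt J\ge c+3$, this depth is at least $2$. Since $\Gamma_J(N)=0$, the cokernel then vanishes too. This proves i).

For ii), note that $\HH^0_\fm(N/\delta(N_\phi))$ embeds in $\HH^1_\fm(N_\phi)$. The latter vanishes if $\dim X\ge2$. So let $n=c+1$. By \eqref{seq} and local duality, $\HH^1_\fm(N_\phi)$ is the graded dual of
\[
\cok\bigl(\phi\otimes1:A\otimes S^{r-1}C\to Z\bigr)(\ell-n-1).
\]
Before the twist, this cokernel is generated by the elements $y_i\otimes y_jw-y_j\otimes y_iw$, with $w$ a monomial of $S^{r-2}B$. They have degree at most $r\beta_b$. So the socle of $\HH^1_\fm(N_\phi)$ lies in degrees at least
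\begin{equation}\label{socle}
\ell-r\beta_b-n-1=\sum_{i\le b}(\alpha_i-\beta_i)+\sum_{j>b}(\alpha_j-\beta_b)-c-2.
\end{equation}

We have $\alpha_i>\beta_i$ for all $i\le b$. Otherwise, by minimality, the last $b-i+1$ rows of $\phi$ would vanish in the first $i$ columns. Then $I$ would lie in the ideal of maximal minors of a $(b-i+1)\times(a-i)$ matrix with entries in $\fm$, which has height at most $c-1$.

Thus each of the $a$ terms of the two sums in \eqref{socle} is at least $1$, and \eqref{socle} is at least $b-3$. It is negative only if $b=2$ and all these terms equal $1$. Our hypotheses exclude this case.
\end{proof}

\begin{lem}\label{tangent}
On the open subset of $\bW$ where $\hgt I=c$ and $\hgt J\ge c+2$, the differential of $\tilde F$ has constant rank, and the fibres of $\tilde F$ are smooth. If $\hgt J\ge c+3$, then $\Hilb(\p^n)$ is smooth at $[X_\phi]$ and $\tilde F$ is smooth at $\phi$.
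\end{lem}

\begin{proof}
By Lemma \ref{depth}, the rank is $\dim(N_\phi)_0$. By \eqref{seq} and (E1), this depends only on $A$ and $B$.

The kernel of the differential is $\End(B)_0\phi+\phi\End(A)_0$. This space has the same dimension as the orbit $\G\cdot\phi$, because the stabilizer of $\phi$ is open in the vector space $\{(u,v):v\phi=\phi u\}$. The fibre through $\phi$ contains the orbit, so it is smooth at $\phi$.

If $\hgt J\ge c+3$, the differential is surjective. Embed the Hilbert scheme, near $[X_\phi]$, in a smooth variety with the same tangent space. The map from $\bW$ to that variety is smooth at $\phi$ and factors through the Hilbert scheme. So the embedding is an isomorphism near $[X_\phi]$.
\end{proof}

\section{Fibres of the map \texorpdfstring{$F$}{F}}\label{fibres}

\subsection{Uniqueness criteria in arbitrary characteristic}
In this subsection, $\phi$ and $\phi'$ are minimal representations of a normal scheme $X$ of positive dimension, with $\beta_1=\beta'_1=0$. Then $\bR$ is a normal domain, and $C,C'$ are reflexive of rank one. The degree zero parts of $C$ and $S^rC$ are $B_0$ and $S^rB_0$.

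\begin{lem}\label{divisor}
Let $g:S^rC\to S^rC'$ be a graded isomorphism. Suppose that
\[
g(y\cdot S^{r-1}B_0)=y'\cdot S^{r-1}B'_0
\]
for some nonzero $y\in B_0$ and $y'\in B'_0$. Then $C\cong C'$. In particular, $C\cong C'$ if $\dim B_0=1$.
\end{lem}

\begin{proof}
At a height one prime of $\bR$, the modules $C$, $C'$ and their symmetric powers are free of rank one over a discrete valuation ring. So their elements have a well defined valuation $v$. Let $e$ and $e'$ be the minima of $v$ on $B_0$ and $B'_0$. From $g(S^rB_0)=S^rB'_0$ we get $re=re'$. The hypothesis gives
\[
v(y)+(r-1)e=v(y')+(r-1)e'.
\]
Thus $v(y)=v(y')$ at every height one prime, and $y\mapsto y'$ extends to an isomorphism of the reflexive modules $C$ and $C'$.
\end{proof}

\begin{lem}\label{equal}
If all $\alpha_j-\beta_i$ are equal, then $C\cong C'$.
\end{lem}

\begin{proof}
We may assume $b\ge2$. Each $K^r_i$ is generated in a single degree, so the isomorphism $g$ of Lemma \ref{compare} is given by constant matrices.

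We first pass to a curve defined by linear forms. Let $L$ be the vector space spanned by the pairs of scalar matrices $(\phi(x),\phi'(x))$, for $x\in\kk^{n+1}$. The condition that $g$ commutes with the differentials is linear in the pair of matrices, so it holds on all of $L$.

Consider the cones in $L$ on which the first matrix has corank at least $1$ and at least $2$. They have codimension at least $c$ and $c+2$, respectively. Indeed, $L$ is smooth, so pulling back along $\kk^{n+1}\to L$ cannot increase codimension at the origin.

Restrict to a general subspace of $L$ of dimension $c+2$. We obtain matrices $\psi,\psi'$ of linear forms on $\p^{c+1}$, and the same $g$ is an isomorphism $K(\psi)^r\cong K(\psi')^r$. The matrix $\psi$ drops rank along a curve $Y$ and has corank at most $1$ everywhere. Let $\sL,\sL'$ be the cokernel sheaves. Since $S^r\sL\cong S^r\sL'$, both are line bundles on the same scheme $Y$, and they have the same degree.

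The complex $K(\psi')^c$ resolves $\sL'^c$ by sums of $\OO(-i)$ with $0\le i\le c$. Hence
\[
\HH^0(\sL'^c)=S^cB'_0,\qquad \HH^1(\sL'^c(-1))=0.
\]
The kernel $\sE$ of $B_0\otimes\OO_Y\to\sL$ is a quotient of $\OO_Y(-1)^a$. As $Y$ is a curve, $\HH^1(\sE\otimes\sL'^c)=0$. So $B_0\otimes S^cB'_0$ surjects onto $\HH^0(\sL\otimes\sL'^c)$. This surjection factors through $\Pi(g)$, and therefore
\[
\dim\Pi(g)\ge\chi(\sL\otimes\sL'^c)=\chi(\sL^{c+1}).
\]
By the local description in the proof of Lemma \ref{eigen}, the sheafification of $K(\psi)^{c+1}$ resolves $\sL^{c+1}$ along $Y$. It is exact off $Y$, where $\psi$ is surjective with kernel of rank $r<c+1$. Since $\chi(\OO(-i))=0$ on $\p^{c+1}$ for $1\le i\le c+1$, we get $\chi(\sL^{c+1})=s_{c+1}(b)$.

By Lemma \ref{veronese}, $g=S^rh$ on $S^rB_0$. Returning to $X$, Lemma \ref{divisor} applies with $y'=h(y)$.
\end{proof}

\begin{lem}\label{variational}
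Let $0\ne y\in B_0$. Let $\theta\in\Hom(A,B)_{-\alpha_a}$ send the last basis element of $A$ to $y$ and the others to zero. If $\delta(\theta)\in\delta'(N_{\phi'})$, then $C\cong C'$.
\end{lem}

\begin{proof}
Write $\delta(\theta)=\delta'(\theta')$ with $\theta'\in\Hom(A',B')_{-\alpha_a}$. By Lemma \ref{compare}, the generators of $A'$ have degree at most $\alpha_a$. Their images under $\theta'$ therefore span a subspace $\Theta'\subset B'_0$.

Give $\epsilon$ degree $\alpha_a$. Over $R[\epsilon]/(\epsilon^2)$, the homogeneous matrices $\phi+\epsilon\theta$ and $\phi'+\epsilon\theta'$ have the same ideal of maximal minors, of grade $c$. Let $C_\epsilon,C'_\epsilon$ be their cokernels. By (E2) there is a graded isomorphism $S^rC_\epsilon\cong S^rC'_\epsilon$. Let $g:S^rC\to S^rC'$ be its reduction modulo $\epsilon$.

Setting $x_0=\dots=x_n=0$ in the presentation of $S^rC_\epsilon$, we find
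\[
\{u\in(S^rC_\epsilon)_0=S^rB_0\ :\ \epsilon u\in\fm\, S^rC_\epsilon\}=y\cdot S^{r-1}B_0.
\]
The corresponding subspace for $\phi'$ is $\Theta'\cdot S^{r-1}B'_0$, so $g$ maps the first onto the second. With $b_0=\dim B_0$, their codimensions are $s_r(b_0-1)$ and $s_r(b_0-\dim\Theta')$. Hence $\dim\Theta'=1$, and Lemma \ref{divisor} applies.
\end{proof}

\subsection{Proof of the main result}
In all cases $\hgt J\ge c+2$. Let $\phi'$ be a determinantal representation of $X$.

For \eqref{main-i}, Theorem \ref{local} applied to $R_\fm$ gives $C_\fm\cong C'_\fm$. By Lemma \ref{transitive}, $\phi$ and $\phi'$ are equivalent.

For \eqref{main-ii}, pass to the minimal parts. If all $\alpha_j-\beta_i$ are equal, we use Lemma \ref{equal}. In the other case $\hgt J'\ge c+3$, so $\delta'$ is surjective by Lemma \ref{depth}, and we use Lemma \ref{variational}. Either way $C\cong C'$, and Lemma \ref{transitive} concludes.

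In both \eqref{main-i} and \eqref{main-ii}, the fibre of $\tilde F$ is a single orbit by Lemma \ref{transitive}, and it is reduced by Lemma \ref{tangent}.

For \eqref{main-iii} we recover $\phi$ from the tangent space to the image, as in Donagi's approach to generic Torelli theorems \cite{Do}. Restrict $\tilde F$ to the open set where $X_\phi$ is normal, and let $\sW$ be the closure of its image, with the reduced structure. By Lemma \ref{tangent}, the differential of $\tilde F$ has rank $\dim\sW$ everywhere.

Let $\phi,\phi'$ lie over the same smooth point $[X]$ of $\sW$. Both differentials surject onto the tangent space of $\sW$, so
\[
\delta(N_\phi)_0=\delta'(N_{\phi'})_0.
\]
Pass to the minimal parts, with $\beta_1=\beta'_1=0$. If $\dim B_0=1$, or if all entries have degree one, then $C\cong C'$ by Lemma \ref{divisor} or Lemma \ref{equal}.

Otherwise, take $\theta$ as in Lemma \ref{variational}. The class of $\delta(\theta)$ in $N/\delta'(N_{\phi'})$ has degree $-\alpha_a<0$. It is killed by $\fm^{\alpha_a}$, by the displayed equality. If it were nonzero, one of its multiples would be a nonzero element of negative degree killed by $\fm$, contradicting Lemma \ref{depth} for $\phi'$. So the class is zero, and $C\cong C'$ by Lemma \ref{variational}.

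By Lemma \ref{transitive}, $F$ is generically injective. It is separable, since $\tilde F$ is generically smooth onto $\sW$. Hence it is birational onto $\sW$. \qed

\begin{proof}[Proof of the Corollary]
On the open set in ii), Lemma \ref{tangent} shows that $\tilde F$ is a smooth morphism onto a smooth open subscheme of $\Hilb(\p^n)$. Its fibres are the $\G$-orbits by part \eqref{main-ii} of the theorem, or by part \eqref{main-i} if normality is omitted in characteristic zero. Such a morphism is a geometric quotient.

Under \eqref{numerical}, the general $X_\phi$ has codimension $c$ and is smooth in codimension $2$ by \cite{FF}. Being Cohen--Macaulay, it is normal. So i) follows from part \eqref{main-iii} of the theorem and from ii).
\end{proof}

\end{document}
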